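# A Short Proof of the Characterization of Robust Misspecified Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker may keep a wrong model even after comparing it with alternatives. Ba (2023) characterizes when this happens for an agent who changes models once a Bayes factor crosses a threshold: global robustness at some prior, local robustness at some prior, and the existence of a p-absorbing self-confirming equilibrium are equivalent. I give a short, self-contained proof of this theorem in its original generality. The proof tracks one number, the expected limit of the model's likelihood ratio against the truth. When this number is at least the inverse of the threshold, no competitor can force a switch. When it is positive, learning can drive it to one. For the converse, the inequality of arithmetic and geometric means shows that a model cannot survive a small perturbation toward the truth unless its likelihood ratio has a positive limit. The same number delivers Ba's prior-tightness condition.

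## 1 Introduction

People who act on a model also generate the data by which it is judged. A wrong model can therefore last, provided it steers its holder away from the actions that would expose it. Which models last when their holder is willing to replace them?

Ba (2023) poses this question for an agent who learns within a finite model and moves to a competitor when the Bayes factor exceeds a threshold $\alpha>1$. A model is *globally robust* if, against each competitor, it is eventually kept forever with positive probability. It is *locally robust* if this holds against nearby competitors. Ba's main theorem says that either property holds at some prior exactly when the model has a self-confirming equilibrium that is *p-absorbing*, meaning that an agent who never questions the model may end up playing only equilibrium actions.

The theorem involves three processes that affect one another: actions, beliefs, and the Bayes factor. The original proof controls all three along the path of play. I show that most of this control is unnecessary. Let $M_t$ be the likelihood of the data under the model divided by its likelihood under the truth. This is a positive martingale, so it has a limit $M_\infty$. Let $v(\pi)$ be the expectation of $M_\infty$ when the agent starts from prior $\pi$ and never switches. Three observations carry the proof.

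First, a competitor that forces a switch must reach more than $\alpha M_t$ at the time of the switch. Its own likelihood ratio starts at one and is a martingale, so it cannot do so with certainty if $v(\pi)\ge 1/\alpha$. Second, $v$ evaluated at the posterior tends to one wherever $M_\infty>0$. Some posterior is therefore a prior at which the model is globally robust. Third, when each prediction is mixed with a little of the truth, the resulting Bayes factor diverges on every history along which $M_t\to0$. Local robustness thus requires a positive limit, and a positive limit requires correct predictions at every recurring action. Table 1 compares the two proofs.

| Step | Ba (2023) | This paper |
|---|---|---|
| Finding a prior | Belief convergence, then a contradiction involving a supremum over priors (Lemma 8) | One conditional expectation |
| Preventing a switch | A maximal inequality, intersected with an event that confines actions and beliefs | One optional stopping inequality |
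| Using local robustness | Kullback–Leibler drift and a martingale strong law (Lemma 4) | One inequality, valid on every history |
| Obtaining an equilibrium | A change of measure, belief convergence, and the strong law (Lemmas 1–4) | A square-root martingale |

*Table 1: The steps of the two proofs.*

The argument uses no law of large numbers and no moment condition on log-likelihoods. Oscillating posteriors and actions played with vanishing frequency need no separate treatment. It also covers Ba's extensions of the theorem to patient agents and to several competitors.

As a by-product, I obtain Ba's characterization of global robustness at a fixed prior. Its companion statement on local robustness at all priors follows when outcomes are finite or distances are measured in total variation. Some such restriction is needed, as I show by example.

Section 2 illustrates the number $v$, and Section 3 sets out the framework. Section 4 states the results, Section 5 extends them, and Section 6 concludes. Appendices A and B contain the proofs, and Appendix C contains the counterexample.

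### Related Literature

The framework and both theorems are due to Ba (2023). So are the use of likelihood-ratio martingales for this problem, the two competing models in my necessity arguments, and the division of $\alpha$ into two factors $\sqrt\alpha$ in the proof of Theorem 2(i). What I add is the reduction to $v$ and the pathwise bound on the mixture competitor. The online appendix to the journal version (Ba, 2025) retains the lemma that constructs the prior, as its Lemma 7. I have not seen the body of that version, so my numbering, comparisons, and counterexample refer to the March 2023 text.

The probabilistic tools are classical. Lemma 1(a) adapts the optional stopping proof of Ville's (1939) inequality. Lemma 1(b) uses the mechanism behind the merging theorem of Blackwell and Dubins (1962). Lemma 2 is the easy half of Kakutani's (1948) dichotomy, which Kabanov, Liptser, and Shiryaev (1977) extend to dependent data. Limits of likelihood ratios also govern survival in markets (Sandroni, 2000) and comparisons of forecasters (Kavaler and Smorodinsky, 2017).

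Among related studies of learning, Fudenberg and Levine (1993) develop self-confirming equilibrium, and Esponda and Pouzo (2016) and Fudenberg, Lanzani, and Strack (2021) study agents who never change a misspecified model. Jin (2026) examines Ba's switching rule for models with a continuum of parameters.

## 2 Illustrative Example

I borrow Ba's Example 1. An agent chooses between two tasks, each of which succeeds with probability $0.5$. Her model says that the second task succeeds with probability $0.4$, and that the first succeeds with probability $0.5$ if she is lucky and $0.3$ otherwise. She chooses the first task when she assigns probability at least $1/2$ to being lucky. Let her prior probability be $p\ge1/2$.

Suppose she never questions her model. If she ever takes the second task, she stops learning and repeats it forever. Her predictions are then wrong in every period, and $M_\infty=0$. If she never takes it, the lucky parameter matches the truth throughout while the other dies out, and $M_\infty=p$.

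The posterior odds against being lucky form a martingale that starts at $(1-p)/p$. By Ville's inequality, they exceed one at some date with probability at most $(1-p)/p$. Hence
$$v\ \ge\ p\Big(1-\frac{1-p}{p}\Big)=2p-1 .$$
Lemma 1 below then shows that the model is globally robust whenever $2p-1\ge1/\alpha$. The calculation never refers to a competitor.

## 3 Framework

### 3.1 Setup

**Objective environment.** In period $t=0,1,\dots$, an agent picks $a_t$ from a finite set $\mathcal A$, sees an outcome $y_t\in\mathcal Y$, and receives $u(a_t,y_t)$. The set $\mathcal Y$ is a Euclidean space or a compact subset of one. Given the history $h_t=(a_s,y_s)_{s<t}$, the outcome has density $q^*(\cdot|a_t)$ with respect to a measure $\nu$. I call $q^*$ the true data-generating process (DGP).

**Subjective models.** A model $\theta$ is a finite parameter set $\Omega$ together with densities $q(\cdot|a,\omega)$. A parameter $\omega$ is *correct at* $a$ if $q(\cdot|a,\omega)$ and $q^*(\cdot|a)$ define the same distribution.

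**Assumption 1.** *All densities are positive and continuous, and $u(a,\cdot)$ is integrable under each of them. Each $|\ln(q^*(\cdot|a)/q(\cdot|a,\omega))|$ is bounded by a square-integrable function.*

Let $\Theta$ be the set of models that satisfy Assumption 1. The last condition is kept only so that $\Theta$ is the class studied by Ba.

### 3.2 The Switcher's Problem

All priors have full support. Model $\theta$ has prior $\pi$ and Bayesian posterior $\pi_t$, which again has full support. Let $A_m(\pi_t)$ be the set of actions that maximize the expected current payoff at $\pi_t$. The model comes with a fixed measurable policy $f$ that selects from $A_m$. A *$\theta$-modeler* always plays $f(\pi_t)$.

A *switcher* also holds a competing model $\theta'$, whose objects carry primes. She updates both posteriors on all the data and computes the Bayes factor
$$\lambda_t=\frac{\sum_{\omega'}\pi'(\omega')\prod_{s<t}q'(y_s|a_s,\omega')}{\sum_{\omega}\pi(\omega)\prod_{s<t}q(y_s|a_s,\omega)} .$$
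Her model in period $t$ is $m_t$, with $m_0=\theta$. For a fixed $\alpha>1$, she moves from $\theta$ to $\theta'$ when $\lambda_t>\alpha$, and back when $\lambda_t<1/\alpha$. In each period she follows the policy of $m_t$. In particular, $m_t=\theta$ implies $\lambda_t\le\alpha$.

**Definition 1.** Model $\theta$ *persists* against $\theta'$ at the given priors if, with positive probability, $m_t=\theta$ for all large $t$.

## 4 Global and Local Robustness

### 4.1 Definition

The distance between two DGPs is the largest Prokhorov distance, over actions, between their outcome distributions. The distance between two models is the Hausdorff distance between their sets of DGPs. The distance between two priors is the Prokhorov distance between the distributions they induce over DGPs.

**Definition 2.** Model $\theta$ is *globally robust* at $\pi$ if it persists against every $\theta'\in\Theta$ with every prior $\pi'$. It is *locally robust* at $\pi$ if, for some $r>0$, it persists whenever $\theta'$ is within $r$ of $\theta$ and $\pi'$ is within $r$ of $\pi$.

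**Definition 3.** A strategy $\sigma\in\Delta\mathcal A$ is a *self-confirming equilibrium* (SCE) with supporting belief $\mu\in\Delta\Omega$ if $\operatorname{supp}\sigma\subseteq A_m(\mu)$ and every $\omega\in\operatorname{supp}\mu$ is correct at every $a\in\operatorname{supp}\sigma$. It is *p-absorbing* if, for some prior and some $T$, a $\theta$-modeler plays only actions in $\operatorname{supp}\sigma$ after period $T$ with positive probability.

### 4.2 Robustness at Some Prior

**Theorem 1** (Ba, 2023, Theorem 1). *For every $\theta\in\Theta$ and $\alpha>1$, these conditions are equivalent:*

*(i) $\theta$ is locally robust at some prior;*

*(ii) $\theta$ is globally robust at some prior;*

*(iii) $\theta$ admits a p-absorbing SCE.*

The proof measures both models against the truth. Define
$$L_t(\omega)=\prod_{s<t}\frac{q(y_s|a_s,\omega)}{q^*(y_s|a_s)},\qquad M_t=\sum_{\omega}\pi(\omega)L_t(\omega),$$
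and define $L'_t(\omega')$ and $N_t$ in the same way for the competitor. Then
$$\lambda_t=\frac{N_t}{M_t},\qquad \pi_t(\omega)=\frac{\pi(\omega)L_t(\omega)}{M_t}.\tag{1}$$
Each new factor in $L_t(\omega)$ has conditional mean one. However actions are chosen, $L_t(\omega)$, $M_t$, and $N_t$ are therefore positive martingales that start at one, and they converge almost surely. Let
$$v(\pi)=\mathbb E[M_\infty]\quad\text{for a $\theta$-modeler with prior }\pi .$$

**Lemma 1.** *Consider a $\theta$-modeler with prior $\pi$.*

*(a) If $\beta>1$ and $v(\pi)\ge1/\beta$, then for every competing model and prior, with positive probability $\lambda_t\le\beta$ for all $t$. In particular, $v(\pi)\ge1/\alpha$ implies global robustness at $\pi$.*

*(b) Almost surely on $\{M_\infty>0\}$, $v(\pi_t)\to1$.*

One can read $M_t$ and $N_t$ as the fortunes of two gamblers who start with one unit each and bet at fair odds. The first gambler's expected fortune is at least $v(\pi)$ at any stopping time. If $v(\pi)\ge1/\alpha$, the second cannot be sure of ever holding more than $\alpha$ times as much. This is part (a). Part (b) says that a fortune converging to a positive limit is eventually expected to be kept almost in full.

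### 4.3 Robustness at a Fixed Prior

**Definition 4.** Model $\theta$ is *identifiable* if distinct parameters predict distinct distributions at every action. An SCE $\sigma$ is *quasi-strict* if $\operatorname{supp}\sigma=A_m(\mu)$ for some supporting belief $\mu$. The model has *no traps* if it is identifiable and each of its p-absorbing SCEs is quasi-strict.

In an identifiable model, at most one parameter is correct at any action, so each SCE has a unique supporting belief and that belief is degenerate. Let $C$ be the set of $\omega$ such that the point mass $\delta_\omega$ supports a p-absorbing SCE.

**Theorem 2** (cf. Ba, 2023, Theorem 2). *Let $\theta$ have no traps.*

*(i) Suppose that $\mathcal Y$ is finite, or that outcome distributions are compared in total variation. Then $\theta$ is locally robust at every prior if and only if $C\neq\emptyset$.*

*(ii) $\theta$ is globally robust at $\pi$ if and only if $\pi(C)\ge1/\alpha$.*

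*(iii) $\theta$ is globally robust at every prior if and only if $C=\Omega$.*

The link to Lemma 1 is that $v(\pi)\ge\pi(C)$ in the absence of traps. Parts (ii) and (iii) are Ba's statements in full. Ba states part (i) without the restriction and proves it for discrete outcomes. Appendix C shows that it can fail under the Prokhorov distance when outcomes form a continuum.

## 5 Extensions and Discussion

### 5.1 Multiple Competing Models

Suppose the agent holds at most $K$ competitors and leaves $\theta$ once any of their Bayes factors exceeds $\alpha$. At that date, $\alpha M_t<\sum_kN^k_t$, and the sum is a martingale that starts at no more than $K$. The proof of Lemma 1(a) then shows that $v(\pi)\ge K/\alpha$ suffices for global robustness. If $\alpha>K$, Lemma 1(b) supplies such a prior. Necessity uses only one competitor, so Theorem 1 continues to hold. This is the first part of Ba's Theorem 5.

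### 5.2 Non-myopic Agent

Suppose that each model's policy maximizes discounted payoffs under that model, with discount factor $\delta<1$. Both theorems remain valid, because the proofs use optimality only through the following property.

**Property 1.** *If $\pi_t\to\mu$, $f(\pi_t)=a$ infinitely often, and all parameters in $\operatorname{supp}\mu$ predict the same distribution at $a$, then $a\in A_m(\mu)$.*

For a myopic agent, this follows from the continuity of expected payoffs in beliefs. For a patient agent, let $U(a,\mu)$ be the expected current payoff, $V(\mu)$ the optimal value, and $W(a,\mu)$ the best value among plans that begin with $a$. Both $V$ and $W(a,\cdot)$ are suprema of linear functions with uniformly bounded coefficients, so they are continuous. Hence $V(\mu)=W(a,\mu)$.

Playing $a$ leaves $\mu$ unchanged, so $W(a,\mu)=U(a,\mu)+\delta V(\mu)$. Repeating any action $b$ forever is feasible. Therefore $U(a,\mu)=(1-\delta)V(\mu)\ge U(b,\mu)$, which proves the property.

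## 6 Concluding Remarks

A model can be robust exactly when $v$ is positive at some prior, and it is globally robust at every prior where $v\ge1/\alpha$. The second statement holds even in models with traps, although I do not claim that the bound is necessary there. The method does not address Ba's constrained notion of local robustness. Under that notion, a model may persist even though its likelihood ratio against the truth vanishes.

## A Auxiliary Lemmas

Draw in advance, independently, the outcome that each action would produce in each period. Two agents then see the same history for as long as they choose the same actions. Probabilities refer to the true DGP unless stated otherwise.

Theorem 1 uses two textbook facts (Durrett, 2019, Chapter 4).

- **(F1)** A nonnegative martingale $X_t$ converges almost surely to a finite limit $X_\infty$, and $\mathbb E X_\infty\le\mathbb E X_\tau\le\mathbb E X_0$ for every almost surely finite stopping time $\tau$.
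- **(F2)** If $X$ is an integrable function of the infinite history, then $\mathbb E[X|h_t]\to X$ almost surely.

**Lemma 2.** *However actions are chosen, almost surely every $\omega$ with $L_\infty(\omega)>0$ is correct at each action played infinitely often.*

*Proof.* Fix $\omega$ and let $\rho(a)=\int\sqrt{q(y|a,\omega)q^*(y|a)}\,\nu(dy)>0$. By the Cauchy–Schwarz inequality, $\rho(a)\le1$, with equality only if $\omega$ is correct at $a$. The process
$$\sqrt{L_t(\omega)}\Big/\prod_{s<t}\rho(a_s)$$
is a nonnegative martingale, so it is almost surely bounded. If an action with $\rho(a)<1$ is played infinitely often, the denominator tends to zero, and hence so does $L_t(\omega)$. ∎

**Lemma 3.** *Consider a switcher. Almost surely on the event that $M_\infty>0$ and $m_t=\theta$ for all large $t$, the posterior $\pi_t$ converges to a supporting belief of a p-absorbing SCE.*

*Proof.* On this event, (1) shows that $\pi_t$ converges to a belief $\mu$ with support $\{\omega:L_\infty(\omega)>0\}$. Let $S$ be the set of actions played infinitely often. By Lemma 2, each parameter in $\operatorname{supp}\mu$ is correct on $S$. By Property 1, $S\subseteq A_m(\mu)$. The uniform strategy on $S$ is thus an SCE supported by $\mu$.

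It remains to check that it is p-absorbing. There are countably many events
$$E_{B,T}=\{m_t=\theta\text{ and }a_t\in B\text{ for all }t\ge T\},\qquad B\subseteq\mathcal A,\ T\ge0,$$
so we may discard those of probability zero. Each remaining path under consideration lies in $E_{S,T}$ for its own $S$ and some $T$, and this event has positive probability. It then has positive conditional probability given some $h_T$. On $E_{S,T}$, the switcher acts from period $T$ onward as a $\theta$-modeler with prior $\pi_T$. That modeler therefore stays in $S$ forever with positive probability. ∎

## B Proofs of Main Results

### B.1 Proof of Lemma 1

(a) Let $\tau$ be the first date at which $N_t>\beta M_t$. If $\tau$ were almost surely finite, (F1) would give
$$1\le\beta v(\pi)=\beta\,\mathbb E M_\infty\le\beta\,\mathbb E M_\tau<\mathbb E N_\tau\le1 .$$
So $\tau=\infty$ with positive probability. When $\beta=\alpha$, the switcher acts as the $\theta$-modeler before $\tau$, so on this event she never switches.

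(b) Given $h_t$, the agent continues as a $\theta$-modeler with prior $\pi_t$, and the likelihood ratio of the next $s$ observations is $M_{t+s}/M_t$. Together with (F2), this gives
$$M_t\,v(\pi_t)=\mathbb E[M_\infty|h_t]\to M_\infty .$$
On $\{M_\infty>0\}$, divide by $M_t\to M_\infty$. ∎

### B.2 Proof of Theorem 1

**(iii) ⇒ (ii).** Let $\sigma$ be a p-absorbing SCE, and let $\omega$ lie in the support of its supporting belief. From some prior, with positive probability, a $\theta$-modeler eventually plays only in $\operatorname{supp}\sigma$. On that event $L_t(\omega)$ is eventually constant and positive, so $M_\infty>0$. By Lemma 1(b), some realized posterior $\hat\pi$ satisfies $v(\hat\pi)\ge1/\alpha$. It has full support, and by Lemma 1(a), $\theta$ is globally robust at $\hat\pi$.

**(ii) ⇒ (i).** This is immediate from Definition 2.

**(i) ⇒ (iii).** Let $\theta$ be locally robust at $\pi$ with radius $r$, and fix $0<\varepsilon<\min\{r,1\}$. Give $\theta'$ the same parameters and prior as $\theta$, and the densities
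$$q'(\cdot|a,\omega)=(1-\varepsilon)\,q(\cdot|a,\omega)+\varepsilon\,q^*(\cdot|a).$$
Since $q'$ lies between $q$ and $q^*$, we have $\theta'\in\Theta$. Each outcome distribution has moved by at most $\varepsilon$ in total variation, and hence in Prokhorov distance. The new model and its prior are thus within $\varepsilon$ of the old ones, so $\theta$ persists against $\theta'$.

The inequality of arithmetic and geometric means gives $q'/q^*\ge(q/q^*)^{1-\varepsilon}$. Writing $\bar L_t=\max_\omega L_t(\omega)$, we obtain
$$N_t\ \ge\ \sum_\omega\pi(\omega)L_t(\omega)^{1-\varepsilon}\ \ge\ \bar L_t^{-\varepsilon}M_t,\qquad\text{that is,}\qquad\lambda_t\ge\bar L_t^{-\varepsilon}.$$
Whenever $m_t=\theta$, we have $\lambda_t\le\alpha$, so $\bar L_t\ge\alpha^{-1/\varepsilon}$ and $M_t\ge\alpha^{-1/\varepsilon}\min_\omega\pi(\omega)$. Thus $M_\infty>0$ almost surely on the event that $\theta$ is eventually kept forever. This event has positive probability, so Lemma 3 yields a p-absorbing SCE. ∎

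The proof applies unchanged if outcome distributions are compared in total variation.

### B.3 Proof of Theorem 2(ii) and (iii)

**Lemma 4.** *If $\theta$ has no traps, then $v(\pi)\ge\pi(C)$ for every prior $\pi$.*

*Proof.* It suffices to show that $\mathbb E L_\infty(\omega)\ge1$ for each $\omega\in C$. Let $S=A_m(\delta_\omega)$. By quasi-strictness, $\omega$ is correct on $S$. Let $\mathbb P^\omega$ be the law of the $\theta$-modeler's history when outcomes follow $\omega$.

Apply Lemma 2 with $\omega$ in the role of the truth. By identifiability, every other parameter is incorrect at every action, so $\pi_t\to\delta_\omega$ almost surely under $\mathbb P^\omega$. By Property 1, the events $E_T=\{a_s\in S\text{ for all }s\ge T\}$ satisfy $\mathbb P^\omega(E_T)\to1$.

Let $E_T^t=\{a_s\in S\text{ for }T\le s<t\}$. On histories of length $t$, $L_t(\omega)$ is the density of $\mathbb P^\omega$ with respect to the true law, and it equals $L_T(\omega)$ on $E_T^t$. Hence
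$$\mathbb P^\omega(E_T)=\lim_{t\to\infty}\mathbb E[L_T(\omega);E_T^t]=\mathbb E[L_T(\omega);E_T]=\mathbb E[L_\infty(\omega);E_T]\le\mathbb E L_\infty(\omega).$$
Now let $T\to\infty$. ∎

**Sufficiency.** If $\pi(C)\ge1/\alpha$, Lemmas 4 and 1(a) give global robustness at $\pi$.

**Necessity.** Let $\theta$ be globally robust at $\pi$. By Theorem 1, $C\ne\emptyset$. Fix $\varepsilon\in(0,1)$. Let $\theta'$ consist of the DGPs in $C$, with weights $(1-\varepsilon)\pi(\omega)/\pi(C)$, and the true DGP, with weight $\varepsilon$. Then
$$\lambda_t=(1-\varepsilon)\frac{\pi_t(C)}{\pi(C)}+\frac{\varepsilon}{M_t}.$$
With positive probability, $\theta$ is eventually kept forever, so that $\lambda_t\le\alpha$ for all large $t$. On that event the second term forces $M_\infty>0$, and Lemma 3 gives $\pi_t(C)\to1$. The first term then gives $(1-\varepsilon)/\pi(C)\le\alpha$. Letting $\varepsilon\to0$ proves (ii).

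Part (iii) follows, because $\pi(C)\ge1/\alpha$ holds at every full-support prior exactly when $C=\Omega$. ∎

### B.4 Proof of Theorem 2(i)

**Necessity** follows from Theorem 1.

**Sufficiency.** On a finite $\mathcal Y$, the Prokhorov and total variation distances agree whenever the former is below the smallest gap between outcomes. It therefore suffices to treat total variation. Write $d(\omega,\omega')$ for the resulting distance between two DGPs.

Fix $\pi$, put $\beta=\sqrt\alpha$, and let a $\theta$-modeler generate the data. By Lemma 4, $v(\pi)>0$. By Lemma 1(b), there is then a $T$ such that $c=\mathbb P(v(\pi_T)\ge1/\beta)>0$.

Take a competitor whose prior is within $\varepsilon$ of $\pi$. By Strassen's (1965) theorem, two laws on a separable metric space at Prokhorov distance less than $\varepsilon$ have a coupling under which the distance exceeds $\varepsilon$ with probability at most $\varepsilon$. Couple the two priors in this way. Replacing one factor at a time gives
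$$\mathbb E|L'_t(\omega')-L_t(\omega)|\le2\min\{1,\ t\,d(\omega,\omega')\}.$$
Averaging over the coupling yields $\mathbb E|N_t-M_t|\le2(t+1)\varepsilon$. By Markov's inequality, for every $\eta>0$,
$$\mathbb P(\lambda_t>\beta)\le\mathbb P(M_t<\eta)+\frac{2(t+1)\varepsilon}{(\beta-1)\eta}.$$
Choose $\eta$, and then $\varepsilon$, so that these bounds sum over $t\le T$ to less than $c$. Neither choice depends on the competitor.

With positive probability, we now have both $v(\pi_T)\ge1/\beta$ and $\lambda_t\le\beta$ for all $t\le T$. After any such history, apply Lemma 1(a) to the priors $\pi_T$ and $\pi'_T$. With positive conditional probability, $\lambda_t/\lambda_T\le\beta$ for all $t\ge T$. On these paths $\lambda_t\le\alpha$ throughout, so the switcher never leaves $\theta$. ∎

## C Supplemental Appendix

The following example shows that the restriction in Theorem 2(i) cannot be dropped. It has no bearing on Theorem 1.

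**The model.** Let $\alpha=1.1$, $\mathcal Y=[0,1]$, and $\mathcal A=\{a^-,a^0,a^+\}$. The truth is uniform at every action. At every action, parameter $\omega^1$ predicts the uniform density and $\omega^2$ predicts the density $1/2+y$. Let $\pi(\omega^1)=1/100$, and let $k>1/2$ be the prior mean of $y$. Payoffs are $u(a^0,y)=0$ and $u(a^\pm,y)=\pm(y-k)$.

All actions tie at $\pi$, where the policy selects $a^0$. At any other belief, $a^+$ or $a^-$ is strictly optimal. By Lemma 2, $\pi_t(\omega^1)\to1$ however actions are chosen. The only SCE is $a^-$, which is strict and p-absorbing. So the model has no traps and $C=\{\omega^1\}$.

**The competitors.** Choose positive trigonometric polynomials $g_1,g_2$ with period one and mean one such that
$$g_1\ge0.95\text{ everywhere},\qquad g_1\ge1.15\text{ on }[0,\tfrac15],\qquad g_2\ge1.2\text{ on }[\tfrac15,1].$$
They exist because these lower bounds integrate to $0.99$ for $g_1$ and $0.96$ for $g_2$. Let $\theta_n$ have the same prior and predictions as $\theta$, except that at $a^0$ the density of $\omega^i$ is multiplied by $g_i(ny)/z_{i,n}$, where $z_{i,n}$ is the normalizing constant.

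As $n\to\infty$, the oscillations average out: $z_{i,n}\to1$ and the new distributions converge weakly to the old ones. Thus $\theta_n$ and its prior eventually lie in any given Prokhorov neighborhoods. Take $n$ large enough that $z_{i,n}\le1.01$.

**Failure of persistence.** In both models, every one-period likelihood ratio between the two parameters is a nonconstant analytic function of $y$, so its distribution has no atoms. Almost surely, then, neither posterior returns to $\pi$, and $a^0$ is played only in period $0$. Writing $R_i=g_i(ny_0)/z_{i,n}$, we have
$$\lambda_t=\pi_t(\omega^1)R_1+\pi_t(\omega^2)R_2\qquad\text{for all }t\ge1 .$$

If the fractional part of $ny_0$ lies in $[0,1/5]$, then $\lambda_t\to R_1>1.13>\alpha$, and the agent eventually keeps $\theta_n$ forever.

Otherwise $R_2>1.18$. Since $\pi_1(\omega^2)\ge99/101$, we have $\lambda_1>\alpha$, and she switches at once. She never returns, because $\lambda_t\ge\min\{R_1,R_2\}>0.94>1/\alpha$.

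Hence $\theta$ does not persist against $\theta_n$ for any large $n$, and it is not locally robust at $\pi$.
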